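\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\newtheorem{problem}[theorem]{\sc Problem}

\title[Finitely generated groups with just-infinite $C^*$-algebra]{On just-infiniteness of finitely generated groups and their $C^*$-algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract} We construct 2-generator residually finite groups with just-infinite $C^*$-algebra, and show that a countable group embeds in such a group if and only if it is amenable and residually finite. The construction also gives periodic examples, and 2-generator simple groups whose $C^*$-algebra has exactly one proper nonzero ideal.
\end{abstract}
\maketitle

\section{Introduction}
An infinite group is just-infinite when all its nontrivial normal subgroups have finite index. It is hereditarily just-infinite when it is residually finite and all its subgroups of finite index are just-infinite. By the work of Wilson \cite{wi71} and Grigorchuk \cite{gr00}, a just-infinite group either is a branch group, or is virtually a finite direct power of a simple or a hereditarily just-infinite group.

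Grigorchuk, Musat and R\o rdam \cite{gmr} call an infinite-dimensional $C^*$-algebra just-infinite if all its nonzero closed ideals have finite codimension. They divide the separable ones into three classes: the simple algebras $(\alpha)$, the essential extensions of a simple algebra by a nonzero finite-dimensional one $(\beta)$, and the residually finite-dimensional algebras $(\gamma)$. They ask whether the full $C^*$-algebra $C^*(G)$ of a residually finite group $G$ can be just-infinite \cite[Question 6.10]{gmr}.

Belyaev, Grigorchuk and Shumyatsky \cite{bgs} showed that it can. Their groups are unions of iterated wreath products of finite simple groups. Locally soluble examples were then given in \cite{gs}. All these groups are locally finite, and we know of no earlier group with just-infinite $C^*$-algebra that is not.

There are two obstacles to a finitely generated example. First, $\mathbb C[G]$ must have a unique $C^*$-norm, which is automatic for locally finite groups. Second, a residually finite example must be both amenable and hereditarily just-infinite \cite[Section 6]{gmr}. The familiar amenable just-infinite groups, such as the first Grigorchuk group, are branch groups, and for these $C^*(G)$ is never just-infinite \cite[Theorem 7.10]{gmr}. Finitely generated periodic hereditarily just-infinite groups were constructed in \cite{ej}, but we are not aware of an earlier finitely generated \emph{amenable} hereditarily just-infinite group that is not virtually cyclic.

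In this paper we construct finitely generated examples and determine which groups can occur as their subgroups (Theorem \ref{main}).
\begin{quote}\it
A countable group embeds in a $2$-generator residually finite group $G$ with $C^*(G)$ just-infinite if and only if it is amenable and residually finite.
\end{quote}
Our groups $G$ are hereditarily just-infinite, and the group algebra $K[G]$ is just-infinite for every field $K$. Continuum many of them are periodic. We also embed every countable amenable residually finite group in a 2-generator simple amenable group whose $C^*$-algebra has no proper nonzero closed ideal other than the augmentation ideal. This strengthens two results of Kionke and Schesler \cite{ks2}. They constructed 2-generator infinite simple amenable groups, and embedded every finitely generated amenable residually finite group in a finitely generated simple amenable group.

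As in \cite{bgs}, the building blocks are iterated wreath products. We replace their union by a limit in the space of marked groups of \cite{gr84}. The main new step is Lemma \ref{key}: for any finitely generated perfect group $L$, the group $A_5\wr\Lambda$ is a limit of suitably marked copies of $L\wr(A_5\wr\Lambda)$. Approximations of this type were studied in general by Bartholdi and Erschler \cite{be}. The use of commutators of sparsely supported functions goes back to B.~H. and H.~Neumann \cite{nn}, and the use of wreath products to control ideals of group algebras goes back to \cite{bhps}.

The construction occupies Section 2, and the embedding theorem is proved in Section 3. Problem 1.1 of \cite{bgs} asks whether a locally finite residually finite example can satisfy a nontrivial identity. In Section 4 we observe that bounds of Fumagalli, Leinen and Puglisi, one of them from a preprint, give a negative answer. The other results do not depend on these bounds.

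Our method needs finite quotients even when the resulting group is simple. Thus we leave the following question open.

\begin{problem} Does every countable amenable group embed in a group with just-infinite $C^*$-algebra?
\end{problem}

\section{Construction of 2-generator groups $G$ with $C^*(G)$ just-infinite}
We put $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. A group has infinite exponent if the orders of its elements have no finite bound. The letter $S$ always stands for $A_5$.

The wreath product $X\wr Y$ is restricted and regular. It is the quotient of $X*Y$ by the normal closure of the subgroups $[X,X^y]$ with $1\ne y\in Y$. An element $f=\prod_y f(y)^y$ of the base group is viewed as a finitely supported function $Y\to X$, so that $f^z(yz)=f(y)$. In particular $X$ itself consists of the functions supported at $1$. If $\psi$ is a homomorphism into $X\wr Y$, then $\bar\psi$ is its composite with the projection onto $Y$.

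Two homomorphisms with a common domain are called \emph{$W$-close}, for a subset $W$ of the domain, if their kernels have the same intersection with $W$. We begin with two elementary facts.

\begin{lemma}\label{closure} Suppose that a perfect subgroup $P$ commutes with $P^g$. Then $P$ lies in every subgroup that contains $g$ and is normalized by $P$. In particular, if $X$ is perfect, a normal subgroup of $X\wr Y$ either lies in the base group or contains it.
\end{lemma}
\begin{proof} For $a,b\in P$ we have $[[a,g],b]=[a^{-1}a^g,b]=[a^{-1},b]$, and these elements generate $P$.
\end{proof}

\begin{lemma}\label{powers} Let $Y$ be a finite subset of a group $\Lambda$ of infinite exponent, and let $r\geq1$. There is $t\in\Lambda$ with $t^j\notin Y$ whenever $0<|j|\le r$.
\end{lemma}
\begin{proof} Put $n=2r|Y|+1$ and take $t_0$ of order greater than $rn$. For given $j$ and $y\in Y$, at most one $m\in\{1,\dots,n\}$ satisfies $t_0^{mj}=y$. Hence some $t=t_0^m$ is as required.
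\end{proof}

In the next four lemmas $\Lambda$ is a finitely generated group of infinite exponent and $L$ is a finitely generated perfect group. Further, $\pi$ is the natural map from $S*\Lambda$ onto $Q=S\wr\Lambda$, and $W$ is a finite subset of $S*\Lambda$. We write $D$ for the base group of $Q$, and $S_Y=\prod_{y\in Y}S^y\le D$ for finite $Y\subseteq\Lambda$.

\begin{lemma}\label{key} There is an element $u$ in the base group of $L\wr Q$ such that the homomorphism $\theta\colon S*\Lambda\to L\wr Q$ given by
$$\theta(\lambda)=\lambda\quad(\lambda\in\Lambda),\qquad \theta(s)=s^u\quad(s\in S)$$
is surjective and $W$-close to $\pi$.
\end{lemma}
\begin{proof} Choose a finite set $E=E^{-1}\subseteq\Lambda\setminus\{1\}$ such that $W\cap\ker\pi$ lies in the normal closure of the subgroups $[S,S^\lambda]$, $\lambda\in E$. Put $E_1=E\cup\{1\}$, and let $l_1,\dots,l_k$ generate $L$. By Lemma \ref{powers} there is $t\in\Lambda$ with
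\begin{equation}\label{far} t^j\notin E_1E_1\quad\text{for }0<|j|\le4^{2k+1}.\end{equation}
In particular these powers are nontrivial. For $1\le i\le k$ set
$$a_i=4^i,\qquad b_i=4^{k+i},\qquad x_i=t^{a_i},\qquad z_i=t^{b_i},$$
and let $X=\{x_1,\dots,x_k\}$. The image in $\Lambda$ of an element of $Q$ will be called its \emph{level}. Define $u\colon Q\to L$ to be $l_p$ on the coset $x_pS_E$, for $1\le p\le k$, and to be trivial elsewhere.

Let $\lambda\in E$. Since $u$ commutes with $S_E$, it commutes with $S^\lambda$ and $S^{\lambda^{-1}}$. The latter means that $u^\lambda$ commutes with $S$. The supports of $u$ and $u^\lambda$ have levels in $X$ and $X\lambda$ respectively. These sets are disjoint by \eqref{far}, so $u$ commutes with $u^\lambda$. Thus $\langle S,u\rangle$ commutes with $\langle S,u\rangle^\lambda$, and $\theta$ kills $[S,S^\lambda]$. As $\bar\theta=\pi$, it follows that $\theta$ is $W$-close to $\pi$.

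We turn to surjectivity. Fix $1\ne s\in S$ and write $s^u=sv$, where $v=(u^{-1})^su$. The support of $v$ lies in $\bigcup_p x_pS_{E_1}$. Since $s\notin S_E$, we have $v(x_p)=l_p$. Consider the elements
$$m_i=[sv,s^{z_i}v^{z_i}]\qquad(1\le i\le k)$$
of the image of $\theta$. They belong to the base group, because $s$ commutes with $s^{z_i}$. Conjugation by $D$ preserves levels, so $m_i$ can be computed on each level separately. On levels outside $X\cup Xz_i$ both $v$ and $v^{z_i}$ are trivial, and hence so is $m_i$. On the level $x_i$ the function $v^{z_i}$ is trivial, and $m_i$ coincides there with
$$[sv,s^{z_i}]=v^{-1}v^{s^{z_i}}.$$
So the part of the support of $m_i$ on this level lies in $x_iS_{E_1\cup\{z_i\}}$. Moreover $m_i(x_i)=l_i^{-1}$, since $z_i\notin E_1$.

Put $f_i=m_i^{x_i^{-1}}$. Then $f_i$ belongs to the image of $\theta$, and $f_i(1)=l_i^{-1}$. The levels of its support have the form $t^{a_p-a_i+\varepsilon b_i}$ with $\varepsilon\in\{0,1\}$. On the level $1$ its support lies in $S_{Y_i}$, where $Y_i=(E_1\cup\{z_i\})x_i^{-1}$.

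We claim that for $i\ne j$ the supports of $f_i$ and $f_j$ have no common point other than $1$. By \eqref{far}, a common level gives an equation
$$a_p+a_j+\varepsilon b_i=a_q+a_i+\delta b_j,\qquad\varepsilon,\delta\in\{0,1\}.$$
Comparing digits in base $4$ we get $\varepsilon=\delta=0$, $p=i$ and $q=j$. So the only possible common level is $1$. Next, an element of $Y_i\cap Y_j$ would give $t^{a_i-a_j+\delta b_j-\varepsilon b_i}\in E_1E_1$ with a nonzero exponent, contrary to \eqref{far}. Hence $S_{Y_i}\cap S_{Y_j}=1$, and the claim follows.

Therefore $[f_i,f_j]$ is the element $[l_i^{-1},l_j^{-1}]$ of $L$. Conjugation by $f_p$ acts on $L$ as conjugation by $l_p^{-1}$. So the image of $\theta$ contains the normal closure in $L$ of all these commutators, which is $L'=L$. The image also projects onto $Q$. Hence it is the whole of $L\wr Q$.
\end{proof}

The next lemma allows us to replace $Q$ by any group close enough to it.

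\begin{lemma}\label{lift} There is a finite set $W'\supseteq W$ with the following property. Let $B$ be a group and $\psi\colon S*\Lambda\to L\wr B$ a homomorphism. Suppose that $\bar\psi$ is surjective and that both $\psi$ and $\bar\psi$ are $W'$-close to $\pi$. Then there is an epimorphism $\varphi\colon S*\Lambda\to L\wr B$, $W$-close to $\pi$, with $\bar\varphi=\bar\psi$ and $\varphi|_\Lambda=\psi|_\Lambda$.
\end{lemma}
\begin{proof} Put $\Psi=L*S*\Lambda$, and let $\pi^+\colon\Psi\to L\wr Q$ be the natural map. Take $u$ and $\theta$ from Lemma \ref{key}, and lift $u$ to an element $\tilde u$ in the normal closure of $L$ in $\Psi$. Define $\sigma\colon S*\Lambda\to\Psi$ by $\lambda\mapsto\lambda$ and $s\mapsto s^{\tilde u}$. Then $\theta=\pi^+\sigma$.

For each $g$ in a finite generating set of $\Psi$, choose $w_g$ with $\theta(w_g)=\pi^+(g)$. Let $Z\subseteq\ker\pi^+$ be the finite set consisting of the elements $g^{-1}\sigma(w_g)$ and of $\sigma(W\cap\ker\pi)$. The kernel of $\pi^+$ is normally generated by the elements $w\in\ker\pi$ and the subgroups $[L,L^w]$ with $w\in(S*\Lambda)\setminus\ker\pi$. Only finitely many $w$, of either kind, are needed to account for $Z$. Let $W'$ consist of these and of $W$.

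Given $\psi$, extend it to $\psi^+\colon\Psi\to L\wr B$ by the identity on $L$. Then $\psi^+$ is surjective. If $w\in W'\cap\ker\pi$, then $\psi(w)=1$. If $w\in W'\setminus\ker\pi$, then $\bar\psi(w)\ne1$, so $\psi^+$ kills $[L,L^w]$. Hence $\psi^+$ kills $Z$. Consequently $\varphi=\psi^+\sigma$ is surjective and kills $W\cap\ker\pi$. Clearly $\varphi|_\Lambda=\psi|_\Lambda$ and $\bar\varphi=\bar\psi$. The last equality shows that $\varphi$ kills no element of $W\setminus\ker\pi$.
\end{proof}

\begin{lemma}\label{step} Let $\rho\colon\Lambda\to L$ be a homomorphism. There is a finite set $W'\supseteq W$ with the following property. For every epimorphism $\beta$ from $S*\Lambda$ onto a finite group $B$ which is $W'$-close to $\pi$, there is an epimorphism
$$\varphi\colon S*\Lambda\to S\wr(L\wr B)$$
which is $W$-close to $\pi$, induces $\beta$, and maps $\Lambda$ into $L\wr B$. If $\rho$ is injective, then $\varphi$ is injective on $\Lambda$.
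\end{lemma}
\begin{proof} Apply Lemma \ref{lift} to $S$ and $W$ to get $W_1$, and then to $L$ and $W_1$ to get $W'$. Extend $\rho$ to $S*\Lambda$ by killing $S$, so that $\ker\pi\le\ker\rho$. As $B$ is finite, the constant functions and $B$ generate a subgroup $L\times B$ of $L\wr B$. The homomorphism $\psi=(\rho,\beta)$ into this subgroup is $W'$-close to $\pi$, and $\bar\psi=\beta$. Lemma \ref{lift} gives an epimorphism $\varphi_1$ onto $L\wr B$ which is $W_1$-close to $\pi$. Now view $\varphi_1$ as a map into $S\wr(L\wr B)$ and apply Lemma \ref{lift} again. The resulting $\varphi$ induces $\beta$ and coincides with $\psi$ on $\Lambda$.
\end{proof}

We shall use two kinds of maps $\beta$.

\begin{lemma}\label{finite} Suppose that $\Lambda$ is residually finite.
\begin{itemize}
\item[(a)] There is a normal subgroup $N_0$ of finite index in $\Lambda$ such that, for every normal subgroup $N\le N_0$ of $\Lambda$, the natural map $S*\Lambda\to S\wr(\Lambda/N)$ is $W$-close to $\pi$.
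\item[(b)] If $\Lambda$ is infinite cyclic, or is perfect and $2$-generated, then some epimorphism from $S*\Lambda$ onto an alternating group of finite degree at least $5$ is $W$-close to $\pi$.
\end{itemize}
\end{lemma}
\begin{proof} Choose a finite set $Y\subseteq\Lambda$ containing $1$ such that each $w\in W$ has the form $s_1^{y_1}\cdots s_r^{y_r}y$, with $s_i\in S$ and $y_i,y\in Y$. Then $\pi(w)=dy$ with $d\in S_Y$. For (a) it suffices that $Y$ inject into $\Lambda/N_0$.

For (b) let $\Lambda=\langle g,h\rangle$ and put
$$(\delta_1,\dots,\delta_5)=(1,\ t,\ t^2g,\ t^3h,\ t^4).$$
By Lemma \ref{powers} we can choose $t$ so that the sets $\delta_iY$ are pairwise disjoint. Take a finite quotient $\Omega$ of $\Lambda$ into which their union injects, with $|\Omega|>5|Y|$. In the cyclic case take $|\Omega|$ odd. Let $\Delta\subseteq\Omega$ be the image of $\{\delta_1,\dots,\delta_5\}$. Define $\beta$ by letting $\Lambda$ act on $\Omega$ by right multiplication, and letting $S$ act as $\mathrm{Alt}(\Delta)$. All these permutations are even.

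The image of $\beta$ contains the groups $\mathrm{Alt}(\Delta\lambda)$, $\lambda\in\Lambda$. Since $\delta_1=1$ and the $\delta_i$ generate $\Lambda$, any two points of $\Omega$ are joined by a chain of overlapping sets $\Delta\lambda$. The alternating groups on two overlapping sets of size at least $3$ generate the alternating group on their union. So the image is $\mathrm{Alt}(\Omega)$.

The sets $\Delta y$, $y\in Y$, are disjoint. Hence the groups $\beta(S^y)$ generate a copy of $S_Y$, which fixes some point of $\Omega$. If $\pi(w)=dy$ as above, then $\beta(w)$ is the product of the copy of $d$ and of $\beta(y)$. For $y\ne1$ the permutation $\beta(y)$ has no fixed points. Therefore $\beta(w)=1$ if and only if $d=1$ and $y=1$.
\end{proof}

We now describe the construction. Fix a finitely generated, perfect, amenable, residually finite group $L$ of infinite exponent. One example is $\{(n_i)\in\mathbb Z^5:\sum n_i=0\}\rtimes A_5$ (see Lemma \ref{perfect}). Let $F$ be the free group on $x,y$, and put $\Phi=F*L$. There are two versions of the construction, called Case I and Case II.

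We shall define finite perfect groups $B_n$ and, starting from $\Lambda_0=L$, the groups
$$\Lambda_n=\Lambda_{n-1}\wr B_n,\qquad Q_n=S\wr\Lambda_n\qquad(n\ge1).$$
Each $\Lambda_n$ inherits all the properties assumed of $L$, and each $Q_n$ is amenable. We shall also define homomorphisms $\pi_n\colon\Phi\to Q_n$ such that
\begin{equation}\label{star}\pi_n(F)=Q_n,\quad\text{and $\pi_n$ maps $L$ injectively into $\Lambda_n$.}\end{equation}
In particular $\Lambda_n$ is 2-generated for $n\geq1$. We write $\beta_n$ for the composite of $\pi_n$ with the projection onto $B_n$.

The group $S\wr\langle t\rangle$, with $t$ of infinite order, is generated by $t$ and $s_1s_2^t$, where $s_1=(1\,2\,3)$ and $s_2=(1\,2\,3\,4\,5)$. Finitely many of its relations express $t$, $s_1$ and $s_2$ through these two elements. Let $W$ consist of these relations, and apply Lemmas \ref{step} and \ref{finite}(b) with $\Lambda=\langle t\rangle$ and $\rho$ trivial. We get an alternating group $B_1$ for which $Q_1$ is 2-generated. Let $\pi_1$ send $x,y$ to generators of $Q_1$ and be the inclusion $L\le\Lambda_1$ on $L$.

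Put $V_0=\emptyset$, and suppose that $\pi_n$ and a finite set $V_{n-1}\subseteq\Phi$ are defined. Let $V_n$ be a finite subset of $\Phi$ containing $V_{n-1}$, the first $n$ elements in a fixed enumeration of $\Phi$, and the elements listed below.
\begin{itemize}
\item[(i)] For each $g$ in a finite generating set of $L$, an element of $gF\cap\ker\pi_n$.
\item[(ii)] Choose a finite nonempty set $A\subseteq\Phi$ on which $\pi_n$ is injective, such that $|\pi_n(Ag)\setminus\pi_n(A)|\le|A|/n$ for $g=x,y$. This is possible since $Q_n$ is amenable. Include $A^{-1}A\{1,x,y\}$.
\item[(iii)] Let $w\in V_{n-1}$ satisfy $\beta_n(w)\ne1$, and let $N_w$ be its normal closure in $\Phi$. By Lemma \ref{closure}, applied twice, the normal closure of $\pi_n(w)$ contains the kernel of $Q_n\to B_n$. So $N_w\ker\pi_n=N_w\ker\beta_n$. This subgroup has finite index in $\Phi$, and thus is finitely generated. For each such $w$, include finitely many elements of $\ker\pi_n$ which generate it together with $N_w$.
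\item[(iv)] Choose a preimage $\tilde s\in\Phi$ of each $s\in S\le Q_n$. Include the elements $\tilde s$, $\tilde s\tilde r(\widetilde{sr})^{-1}$ and $[\tilde s,\tilde r^{\,w}]$, for $s,r\in S$ and $w\in V_{n-1}$.
\item[(v)] Include $w^m$ whenever $w\in V_{n-1}$ and $\pi_n(w)$ has finite order $m$.
\end{itemize}

To define $\pi_{n+1}$, let $\pi\colon S*\Lambda_n\to Q_n$ be the natural map. Choose a homomorphism $\ell\colon\Phi\to S*\Lambda_n$ with $\pi\ell=\pi_n$ and $\ell(L)\le\Lambda_n$. For each $g$ in a finite generating set of $S*\Lambda_n$, choose $w_g\in F$ with $\pi_n(w_g)=\pi(g)$. Let $W$ consist of $\ell(V_n)$ and the elements $g^{-1}\ell(w_g)$.

Apply Lemma \ref{step} with both $\Lambda$ and $L$ equal to $\Lambda_n$, and with $\rho$ the identity. In Case I take the map $\beta$, and its image $B_{n+1}$, from Lemma \ref{finite}(a), choosing $N$ of finite index and inside the kernel of $\Lambda_n\to B_n$. In Case II take them from Lemma \ref{finite}(b). In both cases $B_{n+1}$ is perfect. Put $\pi_{n+1}=\varphi\ell$. Then \eqref{star} holds for $n+1$, and
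\begin{equation}\label{close}\text{both $\pi_{n+1}$ and $\beta_{n+1}$ are $V_n$-close to $\pi_n$.}\end{equation}
In Case I the choice of $N$ also gives $\ker\beta_{n+1}\le\ker\beta_n$.

The elements killed by $\pi_n$ for all large $n$ form a normal subgroup of $\Phi$. Let $G$ be the quotient of $\Phi$ by this subgroup. By \eqref{close}, the map $\Phi\to G$ is $V_n$-close to $\pi_n$ for every $n$.

\begin{lemma}\label{props} The group $G$ is $2$-generated, amenable and just-infinite, and contains $L$. It is residually finite in Case I and simple in Case II. It is periodic if $L$ is. Moreover,
\begin{itemize}
\item[$(*)$] for every finite set $T\subseteq G\setminus\{1\}$, there is a copy of $S$ in $G$ which commutes with $S^g$ for all $g\in T$.
\end{itemize}
\end{lemma}
\begin{proof} By \eqref{star} the group $L$ embeds in $G$, so $G$ is infinite. By (i) the images of $x,y$ generate $G$. By (ii) the images of the sets $A$ form a F\o lner sequence. If $L$ is periodic, then so are all $Q_n$, and (v) shows that $G$ is periodic.

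Let $w\in\Phi$ have nontrivial image in $G$. For all large $n$ we have $w\in V_{n-1}$ and $\pi_{n-1}(w)\ne1$. Hence $\beta_n(w)\ne1$ by \eqref{close}. By (iii), the quotient of $G$ by the normal closure of $w$ is an image of $\Phi/N_w\ker\beta_n$. This group is finite, and in Case II it is trivial because $B_n$ is simple. So $G$ is just-infinite, and is simple in Case II.

In Case I we have $\ker\pi_m\le\ker\beta_m\le\ker\beta_n$ for all $m\ge n$. Hence every $\beta_n$ factors through $G$, and $G$ is residually finite.

Finally, choose $n$ so that the elements of $T$ have preimages $w\in V_{n-1}$ with $\beta_n(w)\ne1$. Then $S$ commutes with each $S^{\pi_n(w)}$ in $Q_n$. By (iv), the images of the elements $\tilde s$ form the required subgroup of $G$.
\end{proof}

It follows that in Case I the group $G$ is hereditarily just-infinite. Indeed, let $G_1$ have finite index in $G$, and let $N$ be a nontrivial normal subgroup of $G_1$. Then $N$ has finitely many conjugates $N_1,\dots,N_r$ in $G$, all normalized by the normal core $G_0$ of $G_1$. Apply $(*)$ to a set containing a nontrivial element from each of $G_0,N_1,\dots,N_r$. Lemma \ref{closure} gives first $S\le G_0$, and then $S\le N_i$ for all $i$. So $\bigcap N_i$ is a nontrivial normal subgroup of $G$, and $N$ has finite index.

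Property $(*)$ also controls the ideals.

\begin{lemma}\label{idem} Suppose that $G$ is embedded in the group of units of an algebra $R$ over an algebraically closed field $K$. For every finite set $T\subseteq G\setminus\{1\}$, there is a nonzero idempotent $p\in R$ with $pgp=0$ for all $g\in T$. If $R$ is a $C^*$-algebra and $G$ consists of unitaries, then $p$ can be taken to be a projection.
\end{lemma}
\begin{proof} Put $T_1=T\cup\{1\}$ and apply $(*)$ to $T_1T_1^{-1}\setminus\{1\}$. We get $S\le G$ such that the subgroups $S^g$, $g\in T_1$, commute pairwise. Take $q\in\{3,5\}$ different from the characteristic of $K$. Choose $c\in S$ of order $q$, and $s\in S$ with $c^s=c^{-1}$. Since $c\ne1$ in $R$, there is a $q$th root of unity $\zeta\ne1$ for which the idempotent
$$e=\frac1q\sum_{j=0}^{q-1}\zeta^{-j}c^j$$
is nonzero. As $\zeta\ne\zeta^{-1}$, we have $ee^s=0$. Set
$$p=e\prod_{g\in T}(1-e^g).$$
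The factors commute, so $p$ is an idempotent. In the $C^*$-case they are projections, and so is $p$. For $g\in T$ we have $p^g=p^ge^g$ and $e^gp=0$. Hence $pgp=gp^gp=0$.

Suppose that $r\in R$ commutes with $S^g$ and that $r(1-e^g)=0$. Then $r=re^g$. Conjugating by $s^g$ gives $r=r(e^s)^g$, whence $r=r(ee^s)^g=0$. Starting from $e\ne0$ and adjoining the factors $1-e^g$ one at a time, we conclude that $p\ne0$.
\end{proof}

\begin{theorem}\label{algebra} For any field $K$, every nonzero ideal of $K[G]$ has finite codimension. In Case II the augmentation ideal is the only proper nonzero ideal.
\end{theorem}
\begin{proof} Let $I$ be a proper nonzero ideal. The set $N=\{g\in G:g-1\in I\}$ is a normal subgroup of $G$, and $K[G]/I$ is an image of $K[G/N]$. By Lemma \ref{props} it suffices to show that $N\ne1$. Extension of scalars does not change $N$, so we may assume that $K$ is algebraically closed.

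If $N=1$, then $G$ embeds in $R=K[G]/I$. The ideal $I$ contains an element $\alpha=1+\sum_{g\in T}\alpha_gg$ with $1\notin T$. With $p$ as in Lemma \ref{idem}, we obtain $0=p\alpha p=p$ in $R$, a contradiction.
\end{proof}

For the $C^*$-algebra we use two standard facts \cite[Sections 2.5 and 2.6]{bo}. The natural map $C^*(G)\to C_r^*(G)$ is injective exactly when $G$ is amenable. The trace $\tau$ on $C^*_r(G)$ which picks out the coefficient of $1$ is faithful.

\begin{theorem}\label{cstar} The algebra $C^*(G)$ is just-infinite. In Case I it is residually finite-dimensional. In Case II the augmentation ideal is its only proper nonzero closed ideal.
\end{theorem}
\begin{proof} Let $I$ be a proper closed ideal, and put $N=\{g\in G:g-1\in I\}$. If $N\ne1$, then $C^*(G)/I$ is an image of the finite-dimensional algebra $\mathbb C[G/N]$. In Case II this forces $I$ to be the augmentation ideal.

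Suppose that $N=1$. Given $\alpha\in\mathbb C[G]$, Lemma \ref{idem} provides a nonzero projection $p\in C^*(G)/I$ with $p(\alpha+I)p=\tau(\alpha)p$. Hence
$$|\tau(\alpha)|\le\|\alpha+I\|.$$
By continuity this holds for all $\alpha\in C^*(G)$, so $\tau$ vanishes on $I$. Since $G$ is amenable, $\tau$ is faithful on $C^*(G)$. Therefore $I=0$.

In Case I the orders of the groups $B_n$ are unbounded. So the common kernel of the maps $C^*(G)\to\mathbb C[B_n]$ has infinite codimension, and hence is zero.
\end{proof}

\section{On subgroups of groups with just-infinite $C^*$-algebra}

We now show that $L$ can be chosen to contain any countable amenable residually finite group. Wilson \cite{wi80} embedded every countable residually finite group in a 2-generator residually finite group. We need to preserve amenability as well, so we give a version of the Neumann argument \cite{nn} adapted to this purpose. For finitely generated groups, embeddings into perfect groups with the same properties were obtained in \cite{ks1}.

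\begin{lemma}\label{perfect} Let $U$ be a finitely generated group and $n\ge5$. The subgroup
$$L(U,n)=\{(u_1,\dots,u_n)\sigma:\ u_1\cdots u_n\in U',\ \sigma\in A_n\}$$
of $U^n\rtimes A_n$ is finitely generated and perfect.
\end{lemma}
\begin{proof} Write $u_{(i)}$ for the element $u$ placed in the $i$th coordinate. Let $u,v$ range over a finite generating set of $U$. Let $L_0\le L(U,n)$ be generated by $A_n$ and its conjugates by the elements $u_{(1)}$. Then $L_0$ is finitely generated and perfect. It contains the commutators $[u_{(1)},\sigma]$, and hence all $u_{(i)}^{-1}u_{(j)}$. Therefore it contains
$$[u_{(1)}^{-1}u_{(2)},\,v_{(1)}^{-1}v_{(3)}]=[u^{-1},v^{-1}]_{(1)}.$$
Conjugating, we get $(U')^n\le L_0$. Modulo $(U')^n$, the elements $u_{(i)}^{-1}u_{(j)}$ generate all tuples with trivial product. So $L_0=L(U,n)$.
\end{proof}

\begin{lemma}\label{amen} Let $u_1,\dots,u_r$ be elements of a Cartesian product of finite groups, and let $\Sigma$ be a finite set of $r$-tuples in an amenable group $M$. Suppose that, in all but finitely many coordinates, the projection of $(u_1,\dots,u_r)$ either generates a metabelian group or is the image of a tuple from $\Sigma$ under a homomorphism defined on $M$. Then $\langle u_1,\dots,u_r\rangle$ is amenable.
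\end{lemma}
\begin{proof} A word vanishes on $(u_1,\dots,u_r)$ provided that it vanishes in the exceptional coordinates, in the metabelian coordinates, and on the tuples from $\Sigma$. So the group is an image of a subgroup of the direct product of a finite group, a metabelian group and $M^{|\Sigma|}$.
\end{proof}

\begin{lemma}\label{embed} Every countable amenable residually finite group $H$ embeds in the derived subgroup of a $2$-generator amenable residually finite group.
\end{lemma}
\begin{proof} Take a descending chain of normal subgroups $N_i$ of finite index in $H=N_0$, with trivial intersection. Choose a finite transversal to $N_{i+1}$ in each $N_i$. The $i$th element in an enumeration of $H$ is a product of elements of these transversals and one element of $N_i$. So $H$ is generated by a sequence $h_1,h_2,\dots$ almost all of whose terms lie in any given $N_i$. Repeating terms of the chain, we may assume that $h_j\in N_i$ whenever $j>i$.

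We first express each $h_j$ through commutators. Embed $H/N_i$ in $P_i=\mathrm{Sym}(H/N_i\times\{1,2\})$ by right multiplication on both copies. Each $h\in H/N_i$ is the square of the permutation $k$ given by $(g,1)\mapsto(g,2)\mapsto(gh,1)$. Choose $b\in P_i$ with $k^b=k^{-1}$. Then $h=[b,k]$, and $\langle b,k\rangle$ is metabelian.

For $i\ge1$ let $M_i=P_i\wr(\mathbb Z/2i\mathbb Z)^i$. Embed $H$ in $\prod_iM_i$ by means of the maps $H\to H/N_i\le P_i\le M_i$. We define elements $b_j,k_j,c_j,t_j$ of $\prod_iM_i$ as follows. Their $i$th coordinates are trivial for $i<j$. For $i\ge j$:
\begin{itemize}
\item $t_j$ is the $j$th basis element of $(\mathbb Z/2i\mathbb Z)^i$, written multiplicatively;
\item $c_j$ takes the value $h_jN_i$ at $1,t_j,\dots,t_j^{i-1}$ and is trivial elsewhere;
\item $b_j$ and $k_j$ are supported at $t_j^i$, and their values there are the above permutations $b$ and $k$ for $h=h_jN_i$.
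\end{itemize}
In every coordinate we have
$$h_j=[b_j,k_j]\,[c_j,t_j]^{-1}.$$

The group $M$ generated by all $b_j,k_j,c_j,t_j$ is amenable. Indeed, the $t_j$ commute, so it suffices to consider the subgroup generated by the conjugates of $b_j,k_j,c_j$, $j\le r$, by words of length at most $r$ in $t_1,\dots,t_r$. Regard these conjugates as elements of the Cartesian product of the groups $P_i$, indexed by pairs $(i,\xi)$ with $\xi\in(\mathbb Z/2i\mathbb Z)^i$. Let $i>2r$.

Suppose that one of the conjugates of $b_j$ or $k_j$ is nontrivial at $(i,\xi)$. Then the $j$th entry of $\xi$ is within distance $r$ of $i$. The conjugates of $b_l,k_l,c_l$ with $l\ne j$ are supported where this entry is within distance $r$ of $0$. So all values at $(i,\xi)$ lie in one metabelian group $\langle b,k\rangle$. At the remaining points, all values are images of elements of $\{1,h_1,\dots,h_r\}\subseteq H$. Thus Lemma \ref{amen} applies.

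We next reduce the number of generators. Let $g_1,g_2,\dots$ be the sequence $b_1,k_1,c_1,t_1,b_2,k_2,\dots$. The image of $g_p$ in $M_i$ is trivial for $p>4i$, and $H$ lies in the subgroup generated by the commutators $[g_p,g_{p+1}]$ with $p$ odd. Put $n_i=4^{4i+1}$, and regard $M$ as a subgroup of $\prod_i\big(M_i\wr\mathbb Z/n_i\mathbb Z\big)$ through the inclusions of the groups $M_i$. Let $t$ be the element whose coordinates are the standard generators of the cyclic groups. Let the $i$th coordinate of $f$ be the function whose value at $4^p$ is the image of $g_p$, for $1\le p\le4i$, and which is trivial elsewhere. The group $U=\langle f,t\rangle$ is residually finite.

For odd $p$ we have
$$\big[f^{t^{-4^p}},f^{t^{-4^{p+1}}}\big]=[g_p,g_{p+1}].$$
To see this, consider the $i$th coordinate. If $p>4i$, both sides are trivial. If $p<4i$, the supports of the two conjugates of $f$ can meet only at $0$. Indeed, for $1\le l,m\le4i$ the congruence $4^l+4^{p+1}\equiv4^m+4^p\pmod{n_i}$ is an equality of integers, and so forces $l=p$ and $m=p+1$. Hence $H\le U'$.

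To prove that $U$ is amenable, it suffices to consider the subgroup generated by the $f^{t^e}$ with $|e|\le r$. Let $i$ be large compared with $r$, and let $\xi\in\mathbb Z/n_i\mathbb Z$. If at most one of these elements is nontrivial at $(i,\xi)$, their values generate a cyclic group. Otherwise $\xi\equiv4^l+e\equiv4^m+e'$ with $e\ne e'$ and $l,m\le4i$. Then $0<|4^l-4^m|\le2r$, so $4^l\le3r$, and $\xi$ is within distance $4r$ of $0$. All values at $(i,\xi)$ are then images of elements of $\{1,g_1,\dots,g_{5r}\}\subseteq M$. Lemma \ref{amen} applies again.
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{main} For a countable group $H$ the following are equivalent.
\begin{itemize}
\item[(a)] $H$ is amenable and residually finite.
\item[(b)] $H$ embeds in a $2$-generator residually finite group $G$ such that $C^*(G)$ is just-infinite.
\end{itemize}
If they hold, then $H$ also embeds in a $2$-generator simple amenable group whose $C^*$-algebra has exactly one proper nonzero closed ideal. If in addition $H$ is finitely generated and periodic, both groups can be chosen periodic.
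\end{theorem}
\begin{proof} Assume (b). Since $C_r^*(G)$ is an infinite-dimensional quotient of $C^*(G)$, the two algebras coincide. So $G$ is amenable, and (a) follows.

Assume (a). By Lemma \ref{embed}, the group $H\times\mathbb Z$ embeds in $U'$ for some 2-generator amenable residually finite group $U$. By Lemma \ref{perfect}, the group $L=L(U,5)$ meets all the requirements of Section 2, and it contains a copy of $U'$. Now apply Lemma \ref{props} and Theorem \ref{cstar} in Cases I and II.

Finally, suppose that $H$ is also finitely generated and periodic. The first Grigorchuk group $\mathcal G$ is finitely generated, amenable, residually finite and periodic, and has infinite exponent \cite{gr84}. Put $U=H\times\mathcal G$, and choose $n\ge5$ divisible by the order of the finite group $U/U'$. The periodic group $L=L(U,n)$ contains the diagonal copy of $U$. We conclude as before.
\end{proof}

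\begin{corollary} There are continuum many pairwise non-isomorphic $2$-generator periodic hereditarily just-infinite groups with just-infinite $C^*$-algebra. The same is true with ``simple'' in place of ``hereditarily just-infinite''.
\end{corollary}
\begin{proof} By \cite{gr84} there are continuum many isomorphism types of finitely generated, periodic, amenable, residually finite groups. A countable group contains only countably many of them.
\end{proof}

\section{On groups satisfying an identity}

This section is a short deduction from the following three results. We know the third only as a preprint.
\begin{itemize}
\item A nontrivial identity holds in only finitely many nonabelian finite simple groups (Jones \cite{jones}, together with the classification).
\item A finite group satisfying a nontrivial identity of length $m$ has a normal series whose factors are soluble or direct products of nonabelian simple groups, with fewer than $m$ factors of the second kind \cite{flp1}.
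\item A finite soluble group satisfying a nontrivial identity of length $m$ has Fitting height at most $5m$ \cite{flp2}.
\end{itemize}

\begin{theorem} Granting the bound of \cite{flp2}, no locally finite residually finite group $G$ satisfying a nontrivial identity is just-infinite. In particular $C^*(G)$ is not just-infinite.
\end{theorem}
\begin{proof} By the last two results there is $h$ such that every finite quotient of $G$ has a normal series of length at most $h$ whose factors are nilpotent or direct products of simple groups. Put $G_0=G$. Let $G_{i+1}$ be the intersection of the kernels of all homomorphisms from $G_i$ onto finite nilpotent or finite simple groups. By induction, $G_i$ maps into the $i$th term of each of these series. So $G_h=1$.

Suppose that $G$ is just-infinite. The last nontrivial term $P=G_i$ has finite index. Any two nontrivial normal subgroups of $G$ intersect nontrivially. Hence $P$ is either residually a nonabelian finite simple group, or residually nilpotent. In the first case Jones's theorem shows that $G$ is residually of bounded order. By \cite[Lemma 3.2]{bgs}, such a group is not just-infinite.

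In the second case $P$ is the direct product of its Sylow subgroups. These are normal in $G$, so $P$ is a $p$-group. If $P$ were abelian, each of its elements would lie in a finite normal subgroup of $G$. Hence $P'\ne1$, and $P/P'$ is finite. But a locally finite, residually finite $p$-group with finite abelianization is finite \cite[Lemma 3.1]{bgs}. This is a contradiction.

For the last assertion, note that a proper infinite quotient of $G$ gives a proper infinite-dimensional quotient of $C^*(G)$.
\end{proof}

\end{document}
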